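\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16.7cm,textheight=22.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mex}{\mu^*_{\mathrm{ex}}}

\title[NLS ground states on $\R^N\times\cG$ without rearrangements]{NLS ground states on products of $\R^N$ and compact metric graphs, without rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Soave, Verzini and Villata on the existence of mass-constrained NLS ground states on $\R^N\times\cG$, where $\cG$ is a compact metric graph and $2<p\le 2_*:=2+4/(N+1)$. Instead of rearranging functions, we localize them near the vertices and glue the adjacent faces in pairs. This gives the sharp Gagliardo--Nirenberg constant directly, and for every graph. The critical mass at $p=2_*$ turns out to be that of the half-space if $\cG$ has a terminal edge, and that of $\R^{N+1}$ in all other cases. A brief additional argument gives existence at the critical mass itself, which had been left open. We also reprove the dimensional crossover theorem of the same authors, using a single test function in the Euler--Lagrange equation.
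\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\ge1$ and a connected metric graph $\cG$ with finitely many edges, all of finite length. Standing waves of the focusing nonlinear Schr\"odinger (NLS) equation on $X:=\R^N\times\cG$ correspond to solutions of
\[
-\Delta_xu-\partial_y^2u+\omega u=|u|^{p-2}u,\qquad (x,y)\in\R^N\times\cG,
\]
with continuity and Kirchhoff conditions over the vertices. We are concerned with the \emph{ground states of mass $\mu>0$}, namely the functions which attain
\[
\cE_p(\mu):=\inf\left\{E_p(u):\ u\in H^1(X),\ \|u\|_2^2=\mu\right\},
\qquad
E_p(u):=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p .
\]
Here $\nabla=(\nabla_x,\partial_y)$, and throughout the paper
\[
2<p\le 2_*:=2+2a,\qquad a:=\frac{2}{N+1}.
\]
The main existence theorem for this problem is due to Soave, Verzini and Villata \cite[Theorem 1.1]{SVV}. Our purpose is to give a simpler proof of it, which also yields a stronger statement. We then simplify the proof of its companion \cite[Theorem 1.2]{SVV}, on the dependence of ground states on $y$.

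\subsection*{Relations with earlier work}

Two older problems lie behind the one studied in \cite{SVV}.

\subsubsection*{NLS on metric graphs.}
Adami, Serra and Tilli made rearrangements the basic tool for NLS ground states on graphs \cite{AST1}, and treated the critical exponent on noncompact graphs in \cite{AST2}. For compact graphs, Dovetta \cite{Dov} proved that critical ground states exist exactly up to, and including, the critical mass of the half-line if there is a terminal edge, and that of the line otherwise. His proof rearranges a function on two sides of a maximum point and joins the two pieces. Theorem \ref{thm:main} below has the same form as his result.

\subsubsection*{NLS on products with a manifold.}
When $\cG$ is replaced by a compact manifold, subcritical existence and the transition from $y$-independent to $y$-dependent ground states were established by Terracini, Tzvetkov and Visciglia \cite{TTV}. See \cite{PVY} for local minimizers at supercritical exponents.

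\subsubsection*{NLS on products with a graph.}
In \cite{SVV} the critical threshold is obtained as follows. Partial rearrangements in $x$ and in $y$ are constructed, and their P\'olya--Szeg\H{o} inequalities are proved by means of heat kernels. They are used to compare $\cG$ with a segment or, if $\cG$ is covered by cycles, with a circle. The Gagliardo--Nirenberg constants of these two models are then computed asymptotically, by averaging cutoffs on long circles. For the transition, \cite{SVV} combines the blow-up analysis of \cite{TTV}, second order regularity on a slab, and a further rearrangement. None of these steps is needed here.

\subsection*{The setting, and the tools}

Let $\R^{N+1}_+:=\R^N\times(0,+\infty)$. For $\Omega=\R^{N+1}$ or $\Omega=\R^{N+1}_+$, let $K_\Omega\in(0,+\infty)$ be the best constant in the classical Gagliardo--Nirenberg inequality \cite{Nir}
\begin{equation}\label{eq:GN0}
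\|u\|_{L^{2_*}(\Omega)}^{2_*}\le K_\Omega\|\nabla u\|_{L^2(\Omega)}^2\|u\|_{L^2(\Omega)}^{2a}\qquad\forall u\in H^1(\Omega).
\end{equation}
Denote by $l(\cG)$ the total length of $\cG$. For $B>0$, let $K_{X,B}$ be the best constant in
\[
\|u\|_{2_*}^{2_*}\le K_{X,B}\Big(\|\nabla u\|_2^2+\frac{B}{l(\cG)^2}\|u\|_2^2\Big)\|u\|_2^{2a}\qquad\forall u\in H^1(X).
\]
The thresholds of \cite{SVV} are
\begin{equation}\label{eq:masses}
\mu_\Omega:=\Big(\frac{2_*}{2K_\Omega}\Big)^{1/a},\qquad
\mex:=\Big(\frac{2_*}{2K^\infty}\Big)^{1/a},\qquad\text{where } K^\infty:=\lim_{B\to+\infty}K_{X,B}.
\end{equation}

Our starting point is that $K^\infty$ depends only on the local structure of $\cG$. Near a vertex of degree $d\ge2$, the space $X$ consists of $d$ half-spaces, any two of which form a copy of $\R^{N+1}$. Adding up \eqref{eq:GN0} over $d$ such pairs gives the Euclidean constant near that vertex. We pass from there to all of $X$ by a quadratic partition of unity. This last device is classical for best constants on manifolds, where it goes back to Aubin \cite{Aub}; see also \cite{Heb}, and \cite{CM} for optimal Gagliardo--Nirenberg inequalities on manifolds.

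The other ideas are borrowed as well. Compactness follows the scheme of Lions \cite{Lions1} and Brezis and Lieb \cite{BL}, as in \cite{TTV,SVV}, and the concentrating test functions are those of \cite{Dov,SVV}. At the critical mass we use limit measures, in the manner of \cite{Lions2}. To prove independence of $y$ we test the equation with $u$ minus its average, as Ni and Takagi \cite{NT} did for the Neumann problem with large diffusion. Different masses are compared through the scaling of \cite{TTV}.

\subsection*{Existence and properties of ground states}

An edge is \emph{terminal} if one of its endpoints has degree one.

\begin{thm}\label{thm:main}
Let $\cG$ be a compact connected metric graph and $N\ge1$.
\begin{itemize}
\item[($i$)] If $2<p<2_*$, ground states exist for every $\mu>0$.
\item[($ii$)] The threshold in \eqref{eq:masses} is
\[
\mex=\begin{cases}
\mu_{\R^{N+1}_+}=\frac12\,\mu_{\R^{N+1}}&\text{if $\cG$ has a terminal edge},\\[2pt]
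\mu_{\R^{N+1}}&\text{otherwise}.
\end{cases}
\]
\item[($iii$)] $\cE_{2_*}(\mu)$ is finite and attained for $0<\mu<\mex$, while $\cE_{2_*}(\mu)=-\infty$ for $\mu>\mex$.
\item[($iv$)] $\cE_{2_*}(\mex)$ is finite and attained too.
\end{itemize}
\end{thm}

A graph covered by cycles has no terminal edge, so ($i$)--($iii$) contain all of \cite[Theorem 1.1]{SVV}. They also give the sharp threshold for graphs with neither a terminal edge nor a cycle covering, for which \cite{SVV} provides only the bounds $\frac12\mu_{\R^{N+1}}\le\mex\le\mu_{\R^{N+1}}$. Point ($iv$) answers a question left open in the introduction of \cite{SVV}. It is proved separately, and nothing else depends on it.

Following \cite{SVV}, we call $u$ \emph{semi-trivial} if $\partial_yu\equiv0$. The next statement is \cite[Theorem 1.2]{SVV}.

\begin{thm}\label{thm:cross}
Let $\cG$ and $N$ be as above, and $2<p\le2_*$. There is $\mu_2\in(0,+\infty)$ such that every ground state of mass $\mu<\mu_2$ is semi-trivial, and no ground state of mass $\mu>\mu_2$ is semi-trivial.
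\end{thm}

The further results of \cite{SVV}, on local minimizers, are not discussed here.

\subsection*{Organization and notation}

Section \ref{sec:space} recalls the definition of the energy space. Section \ref{sec:GN} contains the sharp inequality, and Section \ref{sec:gs} applies it to ground states. Functions are real valued, and $\|\cdot\|_q$ is the $L^q$ norm over the whole domain of the function in question. The letters $c,C$ stand for positive constants whose values are irrelevant.

\section{The function space \texorpdfstring{$H^1(\R^N\times\cG)$}{H1(RN x G)}}\label{sec:space}

We identify each edge $e$ with an interval $[0,\ell_e]$, and use the edgewise definition of \cite{SVV}.

\begin{definition}
An element of $H^1(X)$ is a family $u=(u_e)_e$ of functions $u_e\in H^1(\R^N\times(0,\ell_e))$ such that, for each vertex $v$, the traces on $\R^N\times\{v\}$ from all the edges at $v$ coincide. Integrals over $X$ are sums over the edges, and $\|u\|_{H^1}^2:=\|\nabla u\|_2^2+\|u\|_2^2$.
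\end{definition}

Traces are continuous, so this is a Hilbert space. It is stable under multiplication by Lipschitz functions of $y\in\cG$ and by smooth cutoffs in $x$. We shall use two textbook properties of Sobolev functions on slabs.

\begin{remark}\label{rem:glue}
Two $H^1$ functions on adjacent slabs or half-spaces form an $H^1$ function on the union if and only if their traces on the common hyperplane agree. In particular, inserting a vertex in the middle of an edge does not change $H^1(X)$. It does not affect the presence of a terminal edge either. \emph{We therefore assume that $\cG$ has no self-loops.}
\end{remark}

\begin{remark}\label{rem:lines}
For a.e.\ $x$, each $u_e(x,\cdot)$ is absolutely continuous, and its end values are given by the traces. Since $\cG$ is connected, the oscillation of $u(x,\cdot)$ on $\cG$ is then at most $\int_\cG|\partial_yu(x,y)|\,dy$.
\end{remark}

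\section{The Gagliardo--Nirenberg inequality on \texorpdfstring{$\R^N\times\cG$}{RN x G}}\label{sec:GN}

In this section we compute $K^\infty$. We first recall how the two Euclidean constants are related.

\begin{remark}\label{rem:half}
We have $K_{\R^{N+1}_+}=2^aK_{\R^{N+1}}$, that is, $\mu_{\R^{N+1}_+}=\frac12\mu_{\R^{N+1}}$. The inequality $\le$ follows by even reflection. For the converse, cut $u\in H^1(\R^{N+1})$ along a hyperplane which bisects its mass, apply \eqref{eq:GN0} on each side, and add.
\end{remark}

From now on we set
\[
\Omega:=\begin{cases}\R^{N+1}_+&\text{if $\cG$ has a terminal edge},\\ \R^{N+1}&\text{otherwise},\end{cases}
\qquad K:=K_\Omega,\qquad \Lambda:=\max_e\frac{\pi^2}{4\ell_e^2}.
\]
In both cases $K\ge K_{\R^{N+1}}$.

\begin{lemma}\label{lem:star}
Let $v$ be a vertex. Suppose that $w\in H^1(X)$ vanishes over the edges not incident at $v$, and has zero trace over every vertex other than $v$. Then
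\[
\|w\|_{2_*}^{2_*}\le K\|\nabla w\|_2^2\|w\|_2^{2a}.
\]
\end{lemma}

\begin{proof}
Parametrize the $d$ edges at $v$ starting from $v$, and extend the restrictions of $w$ by zero. By Remark \ref{rem:glue} we get functions $w_1,\dots,w_d\in H^1(\R^{N+1}_+)$ with a common trace.

If $d=1$, then $\Omega=\R^{N+1}_+$ and the claim is \eqref{eq:GN0}. If $d\ge2$, put $w_{d+1}:=w_1$. The function equal to $w_i(x,y)$ for $y>0$ and to $w_{i+1}(x,-y)$ for $y<0$ belongs to $H^1(\R^{N+1})$. Its mass is at most $\|w\|_2^2$, because it comes from two distinct edges. Hence \eqref{eq:GN0} gives
\[
\|w_i\|_{2_*}^{2_*}+\|w_{i+1}\|_{2_*}^{2_*}\le K\left(\|\nabla w_i\|_2^2+\|\nabla w_{i+1}\|_2^2\right)\|w\|_2^{2a}.
\]
Sum over $i=1,\dots,d$ and divide by two.
\end{proof}

\begin{proposition}\label{prop:GN}
For every $u\in H^1(X)$,
\begin{equation}\label{eq:GN}
\|u\|_{2_*}^{2_*}\le K\left(\|\nabla u\|_2^2+\Lambda\|u\|_2^2\right)\|u\|_2^{2a}.
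\end{equation}
\end{proposition}

\begin{proof}
Take $\vartheta\in C^1([0,1])$ with $\vartheta(0)=0$ and $\vartheta(1)=\pi/2$. For each vertex $v$, define $\chi_v$ on the edge $e=[0,\ell_e]$ by
\[
\chi_v(y):=\begin{cases}\cos\vartheta(y/\ell_e)&\text{if $e$ starts at $v$},\\ \sin\vartheta(y/\ell_e)&\text{if $e$ ends at $v$},\\ 0&\text{otherwise}.\end{cases}
\]
Then $\chi_v$ is Lipschitz on $\cG$, equals $1$ at $v$, and vanishes at the other vertices. Moreover $\sum_v\chi_v^2=1$, whence $\sum_v\chi_v\chi_v'=0$. Let $W:=\sum_v(\chi_v')^2$, so that $W(y)=\vartheta'(y/\ell_e)^2/\ell_e^2$ on $e$. Expanding the squares,
\[
\sum_v\|\chi_vu\|_2^2=\|u\|_2^2,\qquad \sum_v\|\nabla(\chi_vu)\|_2^2=\|\nabla u\|_2^2+\int_XWu^2 .
\]
Recall that $2_*/2=1+a$. We use the triangle inequality in $L^{1+a}$, then Lemma \ref{lem:star}, then H\"older's inequality for sums:
\[
\begin{split}
\|u\|_{2_*}^2=\Big\|\sum_v(\chi_vu)^2\Big\|_{1+a}\le\sum_v\|\chi_vu\|_{2_*}^2
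&\le\sum_v\left(K\|\nabla(\chi_vu)\|_2^2\right)^{\frac1{1+a}}\left(\|\chi_vu\|_2^2\right)^{\frac a{1+a}}\\
&\le\Big(K\sum_v\|\nabla(\chi_vu)\|_2^2\Big)^{\frac1{1+a}}\Big(\sum_v\|\chi_vu\|_2^2\Big)^{\frac a{1+a}}.
\end{split}
\]
Raising to the power $1+a$, we obtain
\begin{equation}\label{eq:GNW}
\|u\|_{2_*}^{2_*}\le K\Big(\|\nabla u\|_2^2+\int_XWu^2\Big)\|u\|_2^{2a}.
\end{equation}
The choice $\vartheta(t)=\pi t/2$ gives $W\le\Lambda$.
\end{proof}

Since $|t|^p\le t^2+|t|^{2_*}$, it follows that $H^1(X)$ embeds continuously in $L^p(X)$. The usual concentration argument shows that $K$ cannot be lowered.

\begin{proposition}\label{prop:sharp}
We have $K_{X,B}=K$ for all $B\ge\Lambda\, l(\cG)^2$. Moreover, $\cE_{2_*}(\mu)=-\infty$ if $\mu>\mu_\Omega$.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\overline\Omega)$ and $\varphi_s(x,y):=s^{(N+1)/2}\varphi(sx,sy)$. Place the origin of the $y$-axis at a vertex of degree one if $\Omega=\R^{N+1}_+$, and at the midpoint of an edge otherwise. For $s$ large, $\varphi_s$ is supported over that single edge and extends by zero to an element of $H^1(X)$, with
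\[
\|\varphi_s\|_2=\|\varphi\|_2,\qquad\|\nabla\varphi_s\|_2^2=s^2\|\nabla\varphi\|_2^2,\qquad\|\varphi_s\|_{2_*}^{2_*}=s^2\|\varphi\|_{2_*}^{2_*}.
\]
Letting $s\to+\infty$ in the inequality defining $K_{X,B}$, we find $\|\varphi\|_{2_*}^{2_*}\le K_{X,B}\|\nabla\varphi\|_2^2\|\varphi\|_2^{2a}$. By density $K\le K_{X,B}$. For $B\ge\Lambda\,l(\cG)^2$, the reverse inequality follows from \eqref{eq:GN}.

If $\mu>\mu_\Omega$, then $K\mu^a>2_*/2$. By the optimality of $K$ and by homogeneity, we can choose $\varphi$ of mass $\mu$ with $\|\varphi\|_{2_*}^{2_*}>\frac{2_*}{2}\|\nabla\varphi\|_2^2$. Then $E_{2_*}(\varphi_s)=-cs^2\to-\infty$.
\end{proof}

\section{Ground states in the subcritical and critical cases}\label{sec:gs}

\subsection{Existence of ground states}

One compactness lemma serves for all exponents.

\begin{lemma}\label{lem:comp}
Let $2<p\le2_*$ and $\mu>0$. Then $\cE_p(\mu)<0$. If some minimizing sequence is bounded in $H^1(X)$, then $\cE_p(\mu)$ is finite and attained.
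\end{lemma}

\begin{proof}
Write $\cE:=\cE_p(\mu)$.

\emph{First step: $\cE<0$.} Take $z\in C_c^\infty(\R^N)$ with mass $\mu$ on $X$. The functions $s^{N/2}z(sx)$ have mass $\mu$ and energy $Cs^2-cs^{N(p-2)/2}$. This is negative for small $s$, since $N(p-2)<4$.

\emph{Second step: a nonzero weak limit.} Let $\{u_n\}$ be a bounded minimizing sequence; then $\cE$ is finite. As $\cE<0$, we have $\|u_n\|_p\ge c$ for large $n$, and so $\|u_n\|_{2_*}\ge c$ by interpolation with $L^2$. Let $Q:=(-1,1)^N$, take $\eta\in C_c^\infty(Q)$ with $\eta=1$ on $[-\frac12,\frac12]^N$, and put $\eta_k(x):=\eta(x-k)$ for $k\in\mathbb Z^N$. By \eqref{eq:GN} and the bounded overlap of the supports,
\[
c\le\sum_k\|\eta_ku_n\|_{2_*}^{2_*}\le C\sum_k\|\eta_ku_n\|_{H^1}^2\|\eta_ku_n\|_2^{2a}\le C\|u_n\|_{H^1}^2\sup_k\|\eta_ku_n\|_2^{2a}.
\]
After translations in $x$, we may thus assume $\|u_n\|_{L^2(Q\times\cG)}\ge c$. By Rellich's theorem on bounded boxes, a subsequence converges to some $u$ weakly in $H^1(X)$, locally in $L^2$, and a.e. Hence $\|u\|_2^2=t\mu$ with $0<t\le1$.

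\emph{Third step: $u$ is a ground state.} If $w\neq0$ and $\lambda:=\mu/\|w\|_2^2\ge1$, then $\cE\le E_p(\sqrt\lambda\,w)\le\lambda^{p/2}E_p(w)$. Therefore
\begin{equation}\label{eq:hom}
E_p(w)\ge\big(\|w\|_2^2/\mu\big)^{p/2}\,\cE\qquad\text{whenever }\|w\|_2^2\le\mu.
\end{equation}
The Brezis--Lieb lemma \cite{BL} states that $\|u_n\|_p^p=\|u\|_p^p+\|u_n-u\|_p^p+o(1)$ for any bounded sequence in $L^p$ converging a.e.\ to $u$. The mass and the Dirichlet integral split in the same way, by weak convergence. In particular $\|u_n-u\|_2^2\to(1-t)\mu<\mu$, and \eqref{eq:hom} yields
\[
\cE=E_p(u)+\lim_nE_p(u_n-u)\ge E_p(u)+(1-t)^{p/2}\cE\ge\big(t^{p/2}+(1-t)^{p/2}\big)\cE .
\]
Since $\cE<0$ and $p>2$, this forces $t=1$. The first inequality then reads $E_p(u)\le\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, points ($i$)--($iii$)]
Proposition \ref{prop:sharp} gives $K^\infty=K$, that is, $\mex=\mu_\Omega$. With Remark \ref{rem:half}, this is ($ii$). The same proposition gives $\cE_{2_*}(\mu)=-\infty$ for $\mu>\mex$. By Lemma \ref{lem:comp}, it remains to check that in the other cases $E_p$ is coercive on functions of mass $\mu$.

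If $p=2_*$ and $\mu<\mex$, then $K\mu^a/2_*<1/2$, and \eqref{eq:GN} gives
\[
E_{2_*}(u)\ge\Big(\frac12-\frac{K\mu^a}{2_*}\Big)\|\nabla u\|_2^2-C .
\]
If $p<2_*$, then $\frac1p|t|^p\le\varepsilon|t|^{2_*}+C_\varepsilon t^2$ for every $\varepsilon>0$. Taking $\varepsilon=1/(4K\mu^a)$ and using \eqref{eq:GN}, we get $E_p(u)\ge\frac14\|\nabla u\|_2^2-C$.
\end{proof}

The proof of \cite[Theorem 1.1]{SVV} is now complete.

\subsection{Existence at the critical mass}

Here we exploit the freedom in the choice of $\vartheta$ in \eqref{eq:GNW}. Negative energy forces a function to keep some mass over two disjoint parts of $\cG$, and this rules out concentration.

\begin{proof}[Proof of Theorem \ref{thm:main}, point ($iv$)]
Let $\mu=\mex$, so that $K\mu^a=2_*/2$. Choose two profiles $\vartheta_1,\vartheta_2$ as in the proof of Proposition \ref{prop:GN}, with derivatives compactly supported in $(0,\frac12)$ and in $(\frac12,1)$ respectively. The corresponding weights $W_1,W_2$ are continuous on $\cG$ and have disjoint supports. By \eqref{eq:GNW},
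\begin{equation}\label{eq:low}
E_{2_*}(u)\ge-\frac12\int_XW_iu^2\qquad\text{if }\|u\|_2^2=\mu,\quad i=1,2.
\end{equation}
Thus $\cE_{2_*}(\mu)$ is finite. Let $\{u_n\}$ be a minimizing sequence. By Lemma \ref{lem:comp}, it suffices to exclude that $D_n:=\|\nabla u_n\|_2^2\to+\infty$. Suppose that this happens; then $\|u_n\|_{2_*}^{2_*}/D_n\to2_*/2$.

Integrating in $x$ the densities
\[
u_n^2/\mu,\qquad|\nabla u_n|^2/D_n,\qquad|u_n|^{2_*}/\|u_n\|_{2_*}^{2_*},
\]
we obtain probability measures on the compact space $\cG$. Along a subsequence they converge weakly to probability measures $\rho$, $\sigma$ and $\nu$, respectively. By \eqref{eq:low}, $\mu\int W_i\,d\rho\ge-2\cE_{2_*}(\mu)>0$ for $i=1,2$. Hence $A:=\operatorname{supp}W_1$ satisfies $0<\rho(A)<1$.

For a Lipschitz function $f:\cG\to[0,1]$ we have $\|\nabla(fu_n)\|_2=\|f\nabla u_n\|_2+O(1)$. Apply \eqref{eq:GN} to $fu_n$, divide by $D_n$ and let $n\to\infty$. Since $K\mu^a=2_*/2$, the result is
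\[
\int f^{2_*}\,d\nu\le\Big(\int f^2\,d\sigma\Big)\Big(\int f^2\,d\rho\Big)^a .
\]
We use this for $f_k:=(1-k\operatorname{dist}(\cdot,A))^+$ and for $1-f_k$, let $k\to\infty$, and add. By dominated convergence,
\[
1=\nu(A)+\nu(\cG\setminus A)\le\sigma(A)\rho(A)^a+\sigma(\cG\setminus A)\big(1-\rho(A)\big)^a<1,
\]
a contradiction.
\end{proof}

\subsection{Dependence on the graph variable}

We begin with a rigidity property of all small solutions, whether or not they are minimizers.

\begin{lemma}\label{lem:rigid}
There is $\delta=\delta(N,p,\cG)>0$ with the following property. If $u\in H^1(X)$ and $\omega\ge0$ satisfy
\begin{equation}\label{eq:EL}
\int_X\left(\nabla u\cdot\nabla\psi+\omega u\psi\right)=\int_X|u|^{p-2}u\,\psi\qquad\forall\psi\in H^1(X),
\end{equation}
and $\|u\|_p<\delta$, then $u$ is semi-trivial.
\end{lemma}

\begin{proof}
Let $\bar u(x):=l(\cG)^{-1}\int_\cG u(x,y)\,dy$, viewed as an element of $H^1(X)$, and let $w:=u-\bar u$. By Jensen's inequality, $\|\bar u\|_p\le\|u\|_p$. Remark \ref{rem:lines} gives $\|w\|_2\le l(\cG)\|\partial_yw\|_2$, and hence $\|w\|_p\le C\|w\|_{H^1}\le C\|\nabla w\|_2$.

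Both $w$ and $\nabla_xw$ have zero average over $\cG$ for a.e.\ $x$, so they are orthogonal to functions of $x$ alone. Taking $\psi=w$ in \eqref{eq:EL}, and using the mean value theorem and H\"older's inequality, we therefore obtain
\[
\begin{split}
\|\nabla w\|_2^2+\omega\|w\|_2^2&=\int_X\left(|u|^{p-2}u-|\bar u|^{p-2}\bar u\right)w
\le(p-1)\int_X\left(|u|^{p-2}+|\bar u|^{p-2}\right)w^2\\
&\le2(p-1)\|u\|_p^{p-2}\|w\|_p^2\le C\|u\|_p^{p-2}\|\nabla w\|_2^2 .
\end{split}
\]
If $C\|u\|_p^{p-2}<1$, then $\nabla w=0$, and in particular $\partial_yu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Let $S$ be the set of masses for which a semi-trivial ground state exists, and let $\mu_2:=\sup S$. By definition, no ground state of mass $\mu>\mu_2$ is semi-trivial.

\emph{First step: $S\neq\emptyset$.} Let $K\mu^a\le1/2$. By Theorem \ref{thm:main} there is a ground state $u$ of mass $\mu$, and it solves \eqref{eq:EL} for some Lagrange multiplier $\omega$. From $E_p(u)<0$ we get $\|\nabla u\|_2^2<\|u\|_p^p$, so the choice $\psi=u$ shows that $\omega>0$. Moreover, by \eqref{eq:GN},
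\[
\|u\|_p^p\le\mu+\|u\|_{2_*}^{2_*}\le\mu+\tfrac12\left(\|u\|_p^p+\Lambda\mu\right),
\]
that is, $\|u\|_p^p\le(2+\Lambda)\mu$. For small $\mu$, Lemma \ref{lem:rigid} applies.

\emph{Second step: below $\mu_2$, every ground state is semi-trivial.} Set $\gamma:=\frac4{p-2}-N\ge1$ and $T_su(x,y):=s^{2/(p-2)}u(sx,y)$. A change of variables gives
\begin{equation}\label{eq:scal}
\|T_su\|_2^2=s^\gamma\|u\|_2^2,\qquad s^{-\gamma-2}E_p(T_su)=E_p(u)-\tfrac12(1-s^{-2})\|\partial_yu\|_2^2 .
\end{equation}
Let $u$ be a ground state of mass $\mu<\mu_2$. For some $s>1$ there is a semi-trivial ground state $z$ of mass $s^\gamma\mu$. By \eqref{eq:scal} and the minimality of $u$ and $z$,
\[
E_p(u)\le E_p(T_{1/s}z)=s^{-\gamma-2}E_p(z)\le s^{-\gamma-2}E_p(T_su)=E_p(u)-\tfrac12(1-s^{-2})\|\partial_yu\|_2^2 .
\]
Hence $\partial_yu\equiv0$.

\emph{Third step: $\mu_2<+\infty$.} If $p=2_*$, then $\mu_2\le\mex$ by Theorem \ref{thm:main}. Let $p<2_*$, so that $\gamma>1$. If $z$ is a semi-trivial ground state of mass $\mu=s^\gamma$, then
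\[
\cE_p(\mu)=s^{\gamma+2}E_p(T_{1/s}z)\ge\cE_p(1)\,\mu^{1+\frac2\gamma},
\]
and $\cE_p(1)$ is finite. On the other hand, take $\varphi\in C_c^\infty(\R^{N+1})$ with negative energy, for instance a large multiple of any nonzero test function. For large $r$, the function $r^{2/(p-2)}\varphi(rx,ry)$ fits over a single edge. Its mass is $r^{\gamma-1}\|\varphi\|_2^2$, and its energy is $r^{\gamma+1}$ times that of $\varphi$. Therefore
\[
\cE_p(\mu)\le-c\,\mu^{1+\frac2{\gamma-1}}\qquad\text{for all large }\mu .
\]
The two estimates are incompatible for large $\mu$, so $S$ is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST1} R. Adami, E. Serra and P. Tilli, \emph{NLS ground states on graphs}, Calc. Var. Partial Differential Equations 54 (2015), 743--761.

\bibitem{AST2} R. Adami, E. Serra and P. Tilli, \emph{Negative energy ground states for the $L^2$-critical NLSE on metric graphs}, Comm. Math. Phys. 352 (2017), 387--406.

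\bibitem{Aub} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geometry 11 (1976), 573--598.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CM} J. Ceccon and M. Montenegro, \emph{Optimal $L^p$-Riemannian Gagliardo--Nirenberg inequalities}, arXiv:0708.2650.

\bibitem{Dov} S. Dovetta, \emph{Existence of infinitely many stationary solutions of the $L^2$-subcritical and critical NLSE on compact metric graphs}, J. Differential Equations 264 (2018), 4806--4821; arXiv:1710.09333.

\bibitem{Heb} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes in Mathematics 5, 1999.

\bibitem{Lions1} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

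\bibitem{Lions2} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), no. 1, 145--201.

\bibitem{NT} W.-M. Ni and I. Takagi, \emph{On the Neumann problem for some semilinear elliptic equations and systems of activator-inhibitor type}, Trans. Amer. Math. Soc. 297 (1986), 351--368.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{PVY} D. Pierotti, G. Verzini and J. Yu, \emph{Energy local minimizers for the nonlinear Schr\"odinger equation on product spaces}, arXiv:2506.22371.

\bibitem{SVV} N. Soave, G. Verzini and L. Villata, \emph{The nonlinear Schr\"odinger equation on products of $\R^N$ and compact metric graphs}, arXiv:2609.18698.

\bibitem{TTV} S. Terracini, N. Tzvetkov and N. Visciglia, \emph{The nonlinear Schr\"odinger equation ground states on product spaces}, Anal. PDE 7 (2014), 73--96.

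\end{thebibliography}

\end{document}
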